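\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Universal Restart with the Optimal Constant]
{Universal Restart of Las Vegas Algorithms with the Optimal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{68W20, 60K05}
\keywords{Las Vegas algorithm, restart, resetting, van der Corput sequence, optimization}

\begin{abstract}
A Las Vegas algorithm has a random running time with unknown law $p$, and may be restarted at will. Let $\ell_p$ be the least expected time to an answer that restarts can achieve when $p$ is known. In 1993 Luby, Sinclair and Zuckerman showed that the best guarantee available without knowledge of $p$ lies between $\frac18\ell_p\log_2\ell_p$ and $192\,\ell_p(\log_2\ell_p+5)$. We determine the sharp constant. An explicit deterministic sequence of cutoffs has expected time at most $\ell_p(\ln\ell_p+3)$ for every $p$. Every strategy, even a randomized one that knows $\ell_p$ and may suspend and resume runs, needs at least $\ell_p\ln\ell_p-1$ for some $p$. When suspension is allowed and $\ell_p$ is unknown, we also find the second term: the optimal guarantee is $\ell_p\ln\ell_p+(\gamma+o(1))\ell_p$, where $\gamma$ is Euler's constant. Without suspension the second coefficient is strictly larger. Finally, we characterize the concave generalized means of the running time that one strategy can match up to a constant factor.
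\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

A Las Vegas algorithm always returns a correct answer, but its running time is random. It often pays to abandon a long run and begin an independent one. This is standard practice in combinatorial search and in satisfiability solvers \cite{GSK,K}, and it is studied in physics under the name of stochastic resetting \cite{EM,PR}. If the law of the running time is known, the best restart policy is easy to find. Usually the law is unknown, and one asks how much is lost by using a single policy for all laws.

We now define the model. Let $\tau,\tau_1,\tau_2,\ldots$ be independent with common law $p$ on $\{1,2,\ldots\}\cup\{\infty\}$, where $P(\tau<\infty)>0$. Run $i$ halts after $\tau_i$ steps. A \emph{strategy} $S$ is a sequence $i_1,i_2,\ldots$ of positive integers, possibly random but independent of the $\tau_i$. At time $n$ it advances run $i_n$ by one step. Let $T_S$ be the first time at which a run halts. This definition covers adaptive rules, since all that is observed before $T_S$ is that no run has halted. A \emph{restart strategy} is one that never returns to a run it has left. It is described by its successive cutoffs $t_1,t_2,\ldots$. General strategies may suspend and resume runs.

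Luby, Sinclair and Zuckerman \cite{LSZ} proved that when $p$ is known, a constant cutoff is optimal among restart strategies. The resulting expected time is
\begin{equation}\label{ell}
\ell_p=\min_{t\in\{1,2,\ldots,\infty\}}\frac{E(\tau\wedge t)}{P(\tau\le t)}.
\end{equation}
The value at $t=\infty$ is $E\tau$, which is the limit as $t\to\infty$, so the minimum is attained. The performance of $S$ when $p$ is unknown is measured by
$$
W_S(\ell)=\sup\{E_pT_S:\ell_p\le\ell\},\ \ \ell\ge1.
$$
It is shown in \cite{LSZ} that the cutoffs $1,1,2,1,1,2,4,\ldots$, now called the Luby sequence, give $W_S(\ell)\le192\,\ell(\log_2\ell+5)$, and that every restart strategy has $W_S(\ell)\ge\frac18\ell\log_2\ell$. These bounds settle the order of growth and leave the constant open.

Zamir \cite{Z} and Scaman \cite{S} have since shown that the logarithmic factor can be reduced or removed for favorable laws. Ashur and Har-Peled \cite{AH} studied several further universal strategies, among them cutoffs drawn with probabilities proportional to $t^{-2}$, and running the $k$th copy at speed $1/k$. Tail probabilities under restart are treated in \cite{AGMKW}. To our knowledge, the optimal constant in the worst case has not been determined.

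\emph{In this paper we determine that constant.} Our approach has a parallel in Pinsky's study of Brownian search with a spatially dependent resetting rate \cite{P}. There the mean search time, which is not monotone in the rate, is written as a quotient of two monotone quantities: the cost of one attempt and its chance of success. One prescribes a positive solution of the killed equation, reads off the rate from it, and estimates the two quantities separately. This shows that performance on distant targets improves as the rate decreases toward a scale invariant threshold, where the cost of an attempt becomes infinite.

We let the age of a run play the role of position. Suppose that a run is abandoned after its $t$th step with probability $r(t)$. The killed equation is $u(t+1)=(1-r(t))u(t)$, with $u(1)=1$, and the cutoffs are independent with $P(t_j\ge t)=u(t)$. Our first result is the counterpart of the dichotomy in \cite{P}.

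\begin{proposition}\label{rate}
Let $S$ have finite, independent cutoffs with $P(t_j\ge t)=u(t)$, and set $u(\infty)=0$.

\noindent i. For every $p$,
\begin{equation}\label{quot}
E_pT_S=\frac{\sum_{t\ge1}u(t)P(\tau\ge t)}{Eu(\tau)}.
\end{equation}

\noindent ii. Let $u(t)=t^{-\lambda}$, so that $r(t)\sim\lambda/t$. If $0<\lambda\le1$, then $W_S(\ell)=\infty$ for all $\ell>1$. If $\lambda>1$, then
$\zeta(\lambda)\lfloor\ell/2\rfloor^\lambda\le W_S(\ell)\le\zeta(\lambda)\ell^\lambda$.

\noindent iii. For every $u$, $\sum_{t\ge1}1/W_S(2t)\le1$. Hence no fixed resetting rate gives $W_S(\ell)=O(\ell\ln\ell)$.
\end{proposition}

Thus the critical profile is $u(t)=1/t$, and independent cutoffs cannot use it. We will realize it deterministically, so that at least $\lfloor N/t\rfloor$ of the first $N$ cutoffs are at least $t$, while none exceeds $2N$. The cost of $N$ attempts is then about $N\ln N$. The number of attempts needed is controlled by the next proposition.

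\begin{proposition}\label{comp}
Let $Z=\min_{k\ge1}k\tau_k$ and $\ell=\ell_p$. Then
$$
EZ\le\ell,\qquad E(Z\ln Z)\le\ell\ln\ell+(1-\gamma)\ell,
$$
and $P(Z>x\ell)\le e^{1-x}$ for $x\ge1$. Here $\gamma=0.5772\ldots$ is Euler's constant.
\end{proposition}

Let $x_j$ be the van der Corput sequence: if $j=\sum_i\epsilon_i2^i$ in binary, then $x_j=\sum_i\epsilon_i2^{-i-1}$. Let $S^*$ be the restart strategy whose $j$th cutoff is the largest integer strictly smaller than $1/x_j$. Its cutoffs begin
$$
1,\ 3,\ 1,\ 7,\ 1,\ 2,\ 1,\ 15,\ 1,\ 3,\ 1,\ 5,\ 1,\ 2,\ 1,\ 31,\ \ldots.
$$

\begin{theorem}\label{main}
\noindent i. For every $p$,
$$
E_pT_{S^*}\le\ell_p(\ln\ell_p+3).
$$
\noindent ii. For every strategy $S$ and every $\ell\ge1$, there is a law $p$ with $\ell_p=\ell$ and
$$
E_pT_S\ge\ell\ln\ell-1.
$$
\end{theorem}

\begin{corollary}
The minimum of $\limsup_{\ell\to\infty}W_S(\ell)/(\ell\ln\ell)$ over all strategies equals $1$, and it is attained by the deterministic restart strategy $S^*$. In the normalization $\ell\log_2\ell$ of \cite{LSZ}, the optimal constant is $\ln2$.
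\end{corollary}

\noindent\textbf{Remark 1.} In part (ii), $S$ may depend on $\ell$. So randomization, suspension and knowledge of $\ell_p$ together cannot improve the leading term.

\noindent\textbf{Remark 2.} No sharper analysis of the Luby sequence could reach this constant. If $\tau\equiv2^m+1=\ell$, that sequence spends $(m+1)2^{m+1}$ steps before its first sufficient cutoff, which is asymptotically $2.885\ldots\times\ell\ln\ell$. For $m=20$ it takes about $43\ell$ steps, while $S^*$ takes fewer than $17\ell$ on average for every law with this value of $\ell_p$.

\noindent\textbf{Remark 3.} The proof also gives
$P\big(T_{S^*}>x\ell_p(\ln(x\ell_p)+3)\big)\le e^{1-x}$ for $x\ge1$. By \eqref{tail} below, the rate in this bound is optimal for large $\ell_p$.

\medskip

We turn to the term of order $\ell$. Set
$$
c(S)=\limsup_{\ell\to\infty}\frac{W_S(\ell)-\ell\ln\ell}{\ell}.
$$
List the pairs $(t,k)$ of positive integers in order of increasing product $tk$, breaking ties arbitrarily. Let $S^0$ be the strategy that goes through this list and, at $(t,k)$, performs the $t$th step of run $k$. It runs the $k$th copy at speed $1/k$, as in \cite{AH}.

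\begin{theorem}\label{second}
\noindent i. Uniformly in $p$, $E_pT_{S^0}\le\ell_p\ln\ell_p+\gamma\ell_p+O(\sqrt{\ell_p})$.

\noindent ii. Every strategy satisfies $c(S)\ge\gamma$. Thus $\min_Sc(S)=\gamma$.

\noindent iii. There is an absolute constant $c_0>0$ such that every restart strategy satisfies $c(S)\ge\gamma+c_0$.
\end{theorem}

\noindent\textbf{Remark.} For restart strategies, Theorems \ref{main} and \ref{second} place the optimal second coefficient in $(\gamma,3]$. We have not found its exact value.

\medskip

Sections \ref{pfrate} and \ref{pfcomp} contain the proofs of the two propositions, and sections \ref{pfmain} and \ref{pfsecond} contain those of the two theorems. In section \ref{means} we replace $\ell_p$ by the benchmarks of \cite{Z,S} and decide which of them can be matched.

\section{Proof of Proposition \ref{rate}}\label{pfrate}

The attempts are independent and identically distributed. One attempt has mean length $E(\tau\wedge t_1)=\sum_tu(t)P(\tau\ge t)$ and succeeds with probability $Eu(\tau)$. Wald's identity gives \eqref{quot}.

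For $0<q\le1$, let $p_{t,q}$ be the law under which $\tau=t$ with probability $q$ and $\tau=\infty$ otherwise. Laws of this type also underlie the lower bound in \cite{LSZ}. From \eqref{ell},
\begin{equation}\label{twopoint}
\ell_{p_{t,q}}=t/q.
\end{equation}
Put $v=\sum_tu(t)$. Under $p_{t,q}$ with $q<1$, \eqref{quot} gives $E_pT_S\ge(1-q)v/(qu(t))$. If $v=\infty$, then taking $t=1$ and $q=1/\ell$ shows that $W_S(\ell)=\infty$ for all $\ell>1$. If $v<\infty$, then taking $q=\frac12$ gives $W_S(2t)\ge v/u(t)$. This proves part (iii) and the lower bounds in part (ii).

For the upper bound, let $t$ attain the minimum in \eqref{ell}, and put $q=P(\tau\le t)$ and $m=E(\tau\mid\tau\le t)$. Then $E(\tau\wedge t)\ge m$, so $\ell_p\ge m/q$. By Jensen's inequality, $E\tau^{-1}\ge q/m\ge1/\ell_p$, a bound that also appears in \cite[Lemma 4]{S}. Hence $E\tau^{-\lambda}\ge\ell_p^{-\lambda}$ for $\lambda>1$. The numerator in \eqref{quot} is at most $\zeta(\lambda)$, and the result follows.
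\hfill$\square$

\section{Proof of Proposition \ref{comp}}\label{pfcomp}

Let $t^*$ attain the minimum in \eqref{ell}, and let $K$ be the first $k$ with $\tau_k\le t^*$. The constant cutoff $t^*$ takes time $T^*=(K-1)t^*+\tau_K$, which is read as $\tau_1$ if $t^*=\infty$. We have $ET^*=\ell$. Since $\tau_K\le t^*$,
\begin{equation}\label{ZT}
1\le Z\le K\tau_K\le T^*.
\end{equation}
It is therefore enough to prove the three bounds for $T^*$.

Let $0\le a<t^*$ be an integer with $P(\tau>a)>0$, and put $m(a)=E(T^*-a\mid T^*>a)$. Splitting at time $a$ gives
$$
\ell=E(\tau\wedge a)+P(\tau>a)m(a).
$$
By \eqref{ell}, $E(\tau\wedge a)\ge\ell P(\tau\le a)$. Hence $m(a)\le\ell$.

On the event $\{T^*>n\}$, the current run has some age $a<t^*$ determined by $n$, and the remaining time has mean $m(a)$. So $E(T^*-n)^+\le\ell P(T^*>n)$ for every integer $n\ge0$. As $T^*$ is integer valued, the function $G(x)=E(T^*-x)^+$ satisfies
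$$
G(x)\le\ell P(T^*>x)=-\ell G'(x)
$$
for almost every $x\ge0$. Since $G(0)=\ell$, we obtain
\begin{equation}\label{stoploss}
E(T^*-x)^+\le\ell e^{-x/\ell}=E(\ell\xi-x)^+,\ \ x\ge0,
\end{equation}
where $\xi$ is exponential with mean one. This last step is the standard comparison for laws that are new better than used in expectation \cite{BP}.

For $y>0$ we have
$$
y\ln y=y-1+\int_0^1\frac{(x-y)^+}x\,dx+\int_1^\infty\frac{(y-x)^+}x\,dx,
$$
and $(x-y)^+=x-y+(y-x)^+$. Since $T^*$ and $\ell\xi$ have the same mean, \eqref{stoploss} yields
$$
E(T^*\ln T^*)\le E\big(\ell\xi\ln(\ell\xi)\big)=\ell\ln\ell+\Gamma'(2)\ell=\ell\ln\ell+(1-\gamma)\ell.
$$
Finally, for $x\ge1$, $\ell P(T^*>x\ell)\le G\big((x-1)\ell\big)\le\ell e^{1-x}$.
\hfill$\square$

\section{Proof of Theorem \ref{main}}\label{pfmain}

Write $H_m=\sum_{i=1}^m1/i$, with $H_0=0$. We use the inequalities $H_{m-1}\le\ln m+\gamma\le H_m$.

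\medskip

\noindent\emph{Part (i).} We estimate the chance of success and the cost separately.

Let $C(N,y)=\#\{0\le j<N:x_j<y\}$. We claim that
\begin{equation}\label{vdc}
C(N,y)\ge Ny,\ \ \text{for } N\ge1 \text{ and } 0\le y\le1.
\end{equation}
This one-sided bound is known in discrepancy theory (see \cite{F}), and we include its short proof. It holds for $N=1$ because $x_0=0$. For $N\ge2$, use induction and the relations $x_{2j}=x_j/2$ and $x_{2j+1}=(x_j+1)/2$. If $y\le\frac12$, then $C(N,y)=C(\lceil N/2\rceil,2y)\ge Ny$. If $y>\frac12$, then
$$
C(N,y)=\lceil N/2\rceil+C(\lfloor N/2\rfloor,2y-1)\ge\lceil N/2\rceil+(2y-1)\lfloor N/2\rfloor\ge Ny.
$$

For $j\ge1$ and an integer $t\ge1$, we have $t_j\ge t$ if and only if $x_j<1/t$. So \eqref{vdc} gives
$$
\#\{1\le j\le N:t_j\ge t\}=C(N+1,1/t)-1\ge\Big\lceil\frac{N+1}t\Big\rceil-1=\Big\lfloor\frac Nt\Big\rfloor.
$$
Taking $t=\lfloor N/k\rfloor$, we see that for $k\le N$ the $k$th largest of $t_1,\ldots,t_N$ is at least $\lfloor N/k\rfloor$. Let $J$ be the index of the successful run. Then
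\begin{equation}\label{JZ}
P(J>N)=\prod_{j=1}^NP(\tau>t_j)\le\prod_{k=1}^NP(k\tau>N)=P(Z>N).
\end{equation}

We now bound the cost. Let $\Sigma(N)=\sum_{j=1}^N1/x_j$. We claim that
\begin{equation}\label{cost}
\Sigma(N)\le\Phi(N),\ \ \text{where}\ \Phi(y)=y\ln y+(2+\gamma)y.
\end{equation}
If $M$ is a power of two, then $x_1,\ldots,x_{M-1}$ are the numbers $i/M$, $1\le i<M$, in some order, and $x_M=1/(2M)$. Thus $\Sigma(M)=MH_{M-1}+2M\le\Phi(M)$. Any other $N$ has the form $M+N'$, with $M$ a power of two and $0<N'<M$. Since $x_{M+j}=x_j+1/(2M)$ for $1\le j<M$, induction gives
$$
\Sigma(N)\le\Sigma(M)+\Sigma(N')\le\Phi(M)+\Phi(N')\le\Phi(N).
$$

We have $T_{S^*}\le t_1+\cdots+t_J\le\Phi(J)$, and $\Phi$ is increasing on $[1,\infty)$. By \eqref{JZ} and Proposition \ref{comp}, with $\ell=\ell_p$,
$$
E_pT_{S^*}\le E\Phi(Z)\le\ell\ln\ell+(1-\gamma)\ell+(2+\gamma)\ell=\ell(\ln\ell+3).
$$
The tail bound in Remark 3 follows in the same way from the last assertion of Proposition \ref{comp}.

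\medskip

\noindent\emph{Part (ii).} We may assume that $\ell>1$. Let $A_n(t)$ be the number of labels that occur at least $t$ times among $i_1,\ldots,i_n$. Then
\begin{equation}\label{area}
\sum_{t\ge1}A_n(t)=n.
\end{equation}
Under $p_{t,q}$ we have $P(T_S>n)=E(1-q)^{A_n(t)}$.

Let $m$ be the largest integer smaller than $\ell$. For $1\le t\le m$, let $p_t=p_{t,t/\ell}$, so that $\ell_{p_t}=\ell$ by \eqref{twopoint}. Put
$$
h_t=-\ln(1-t/\ell),\qquad V=\sum_{t=1}^m\frac1{h_t},\qquad w_t=\frac1{Vh_t}.
$$
The weights $w_t$ sum to one, and $\sum_tw_th_tA_n(t)\le n/V$ by \eqref{area}. Jensen's inequality gives
\begin{equation}\label{tail}
\sum_{t=1}^mw_tP_{p_t}(T_S>n)=E\sum_{t=1}^mw_te^{-h_tA_n(t)}\ge e^{-n/V}.
\end{equation}
Summing over $n\ge0$, we find that for some $t$,
$$
E_{p_t}T_S\ge\frac1{1-e^{-1/V}}\ge V+\frac12.
$$

It remains to estimate $V$. Let $\kappa(q)=1/q+1/\ln(1-q)$ for $0<q<1$. This function increases from $\frac12$ to $1$; indeed, with $q=1-e^{-h}$, the inequality $\kappa'(q)\ge0$ reads $2\sinh(h/2)\ge h$. By a classical formula for Euler's constant, $\int_0^1\kappa(q)\,dq=\gamma$. Hence
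$$
\sum_{t=1}^m\kappa(t/\ell)\le1+\ell\int_{1/\ell}^{m/\ell}\kappa(q)\,dq\le\gamma\ell+\frac12.
$$
Since $m+1\ge\ell$, we also have $H_m=H_{m+1}-\frac1{m+1}\ge\ln\ell+\gamma-\frac1\ell$. Therefore
$$
V=\ell H_m-\sum_{t=1}^m\kappa(t/\ell)\ge\ell\ln\ell-\frac32,
$$
which completes the proof.
\hfill$\square$

\section{Proof of Theorem \ref{second}}\label{pfsecond}

Let $d(m)$ be the number of divisors of $m$, and let $D(m)=\#\{(t,k):tk\le m\}$. We use the bound $d(m)\le2\sqrt m$ and Dirichlet's formula \cite[Theorem 3.3]{A}
\begin{equation}\label{dirichlet}
D(m)=m\ln m+(2\gamma-1)m+O(\sqrt m).
\end{equation}
We also use $\sum_md(m)m^{-z}=\zeta(z)^2$ for $z>1$, and, as $\epsilon\downarrow0$,
\begin{equation}\label{zeta}
\zeta(1+\epsilon)=\epsilon^{-1}+\gamma+O(\epsilon),\qquad-\zeta'(1+\epsilon)=\epsilon^{-2}+O(1).
\end{equation}

\medskip

\noindent\emph{Part (i).} Under $S^0$, run $k$ halts when the pair $(\tau_k,k)$ is reached. So $T_{S^0}\le D(Z)$. Since $2\gamma-1>0$ and $E\sqrt Z\le\sqrt{EZ}$, the claim follows from \eqref{dirichlet} and Proposition \ref{comp}.

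\medskip

\noindent\emph{Part (ii).} Suppose that $c(S)<c<\infty$. As $W_S$ is nondecreasing, there is a constant $B$ such that
\begin{equation}\label{assume}
W_S(\ell)\le\ell\ln\ell+c\ell+B,\ \ \text{for all}\ \ell\ge1.
\end{equation}
Let $T_{t,k}=\inf\{n:A_n(t)\ge k\}$. For $0<\epsilon<1$ and $s=2+\epsilon$, define
$$
Q=\sum_{t,k\ge1}(tk)^{-s}\,T_{t,k}.
$$
We will bound $EQ$ from above using \eqref{assume}, and $Q$ from below by rearrangement.

Under $p_{t,q}$, the runs that reach their $t$th step halt there independently with probability $q$. So the expectation of $T_S$ is $\sum_kq(1-q)^{k-1}ET_{t,k}$, and by \eqref{twopoint} this is at most $W_S(t/q)$. Write $q=1-e^{-h}$ and use $k^{-s}=\Gamma(s)^{-1}\int_0^\infty h^{s-1}e^{-hk}dh$. We obtain
$$
\sum_{k\ge1}k^{-s}ET_{t,k}\le\frac1{\Gamma(s)}\int_0^\infty h^{s-1}\frac{e^{-h}}q\,W_S(t/q)\,dh.
$$
Now insert \eqref{assume}, multiply by $t^{-s}$ and sum over $t$. This gives
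\begin{equation}\label{upperQ}
EQ\le\big(-\zeta'(1+\epsilon)+c\,\zeta(1+\epsilon)\big)I_0+\zeta(1+\epsilon)I_1+B\zeta(s)^2,
\end{equation}
where
$$
I_0=\frac1{\Gamma(s)}\int_0^\infty h^{s-1}\frac{e^{-h}}{q^2}\,dh,\qquad
I_1=\frac1{\Gamma(s)}\int_0^\infty h^{s-1}\frac{e^{-h}}{q^2}\ln\frac1q\,dh.
$$
Since $e^{-h}/q^2=\sum_kke^{-hk}$, we have $I_0=\zeta(1+\epsilon)$. On $(0,1)$ we have $h^2e^{-h}/q^2=1+O(h^2)$ and $\ln(1/q)=\ln(1/h)+O(h)$. Thus the integral in $I_1$ equals
$$
\int_0^1h^{\epsilon-1}\ln\frac1h\,dh+O(1)=\epsilon^{-2}+O(1).
$$
Also $1/\Gamma(2+\epsilon)=1-(1-\gamma)\epsilon+O(\epsilon^2)$, so $I_1=\epsilon^{-2}-(1-\gamma)\epsilon^{-1}+O(1)$. By \eqref{zeta} and \eqref{upperQ},
\begin{equation}\label{Qup}
EQ\le2\epsilon^{-3}+(3\gamma-1+c)\epsilon^{-2}+O(\epsilon^{-1}).
\end{equation}

For the lower bound, let $\Lambda_n=\{(t,k):T_{t,k}\le n\}$. By \eqref{area} this set has exactly $n$ elements, and
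$$
Q=\sum_{n\ge0}\ \sum_{(t,k)\notin\Lambda_n}(tk)^{-s}.
$$
Let $\Lambda_n^0$ and $Q^0$ be the corresponding objects for $S^0$. Then $\Lambda^0_n$ consists of the first $n$ pairs in the list defining $S^0$. Let $\nu(n)$ be the product of the $n$th pair. Pairs in $\Lambda_n^0$ have product at most $\nu(n)$, and the others have product at least $\nu(n)$. Since $|\Lambda_n|=|\Lambda_n^0|$, it follows that
\begin{equation}\label{defect}
Q=Q^0+\sum_{n\ge1}\delta_n,\ \ \text{where}\ \
\delta_n=\sum_{(t,k)\in\Lambda_n\triangle\Lambda_n^0}\big|(tk)^{-s}-\nu(n)^{-s}\big|.
\end{equation}
The $d(m)$ pairs with product $m$ occupy the positions $D(m)-d(m)+1,\ldots,D(m)$ in the list. By \eqref{dirichlet} and \eqref{zeta},
$$
\begin{aligned}
Q^0&=\sum_{m\ge1}d(m)m^{-1-\epsilon}(\ln m+2\gamma-1)+O(1)\\
&=-2\zeta(1+\epsilon)\zeta'(1+\epsilon)+(2\gamma-1)\zeta(1+\epsilon)^2+O(1)\\
&=2\epsilon^{-3}+(4\gamma-1)\epsilon^{-2}+O(\epsilon^{-1}).
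\end{aligned}
$$
Comparing this with \eqref{Qup} and \eqref{defect}, we conclude that
\begin{equation}\label{key}
0\le E\sum_{n\ge1}\delta_n\le(c-\gamma)\epsilon^{-2}+O(\epsilon^{-1}).
\end{equation}
Letting $\epsilon\downarrow0$ gives $c\ge\gamma$, and hence $c(S)\ge\gamma$.

\medskip

\noindent\emph{Part (iii).} Fix a realization of a restart strategy. Let $L_k(n)$ be the $k$th largest number of steps allotted to a run by time $n$. Then $(t,k)\in\Lambda_n$ if and only if $t\le L_k(n)$. Put $\eta=\frac1{30}$, and call $n$ \emph{good} if
$$
|kL_k(n)-\nu(n)|\le\eta\,\nu(n),\ \ \text{for}\ k=1,2.
$$
Below, ``large $n$'' means larger than an absolute constant.

Suppose that $n$ is not good, and write $\nu=\nu(n)$. If $kL_k(n)>(1+\eta)\nu$ for $k=1$ or $k=2$, then all pairs $(t,k)$ with $(1+\frac\eta2)\nu\le tk\le(1+\eta)\nu$ lie in $\Lambda_n\setminus\Lambda_n^0$. If $kL_k(n)<(1-\eta)\nu$, then all pairs with $(1-\eta)\nu\le tk\le(1-\frac\eta2)\nu$ lie in $\Lambda_n^0\setminus\Lambda_n$. In either case there are at least $\frac{\eta\nu}4-1$ such pairs, and each contributes at least $\big(1-(1+\frac\eta2)^{-2}\big)\nu^{-s}$ to $\delta_n$. So there is an absolute constant $c_1>0$ such that
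\begin{equation}\label{bad}
\delta_n\ge c_1\nu(n)^{-1-\epsilon},\ \ \text{if $n$ is large and not good}.
\end{equation}

We claim that for large $n$ the times $4n,5n,6n$ are not all good. Assume that they are, and now write $\nu=\nu(4n)$. By \eqref{dirichlet}, $\nu(n)\sim n/\ln n$. Hence for large $n$,
$$
L_1(4n)\ge0.96\nu,\quad L_1(5n)\le1.3\nu,\quad L_1(6n)\ge1.44\nu,\quad L_2(6n)\le0.78\nu.
$$
By the first and last inequalities, the run that is longest at time $4n$ is still the longest at time $6n$. By the middle two, this run is advanced after time $5n$. A restart strategy never returns to a run it has left, so this run receives every step between times $4n$ and $5n$. Then $n\le L_1(5n)\le1.3\nu$, which is false for large $n$. This proves the claim.

Since $\nu(\cdot)$ is nondecreasing, the claim and \eqref{bad} give, for an absolute constant $n_0$,
$$
\sum_{n\ge1}\delta_n\ge\frac13\sum_{n\ge n_0}(\delta_{4n}+\delta_{5n}+\delta_{6n})
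\ge\frac{c_1}3\sum_{n\ge n_0}\nu(6n)^{-1-\epsilon}
\ge\frac{c_1}{18}\sum_{n\ge6n_0}\nu(n)^{-1-\epsilon}.
$$
The last sum is at least $\zeta(1+\epsilon)^2-6n_0$. Inserting this in \eqref{key} and letting $\epsilon\downarrow0$, we get $c\ge\gamma+c_1/18$. Thus part (iii) holds with $c_0=c_1/18$.
\hfill$\square$

\section{When the benchmark is a generalized mean}\label{means}

Let $\phi$ be concave and strictly increasing on $[1,\infty)$, let $\phi(\infty)$ be its limit, and put $B_\phi(p)=\phi^{-1}(E\phi(\tau))\in[1,\infty]$. Call $\phi$ \emph{attainable} if there are a strategy $S$ and a constant $C$ such that $E_pT_S\le CB_\phi(p)$ for all $p$. The case $\phi=\ln$ was raised in \cite{Z}. Scaman \cite{S} proved attainability for a large class of functions, and studied its limits through the behavior of $t\phi''(t)/\phi'(t)$ at infinity. Prescribing the profile of the cutoffs, as above, gives an exact criterion with no further regularity assumption.

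\begin{theorem}\label{phi}
The function $\phi$ is attainable if and only if
\begin{equation}\label{test}
\sup_{n\ge1}\ \frac{\sum_{t=1}^n\big(\phi(n)-\phi(t)\big)}{n\big(\phi(2n)-\phi(n)\big)}<\infty.
\end{equation}
In that case a deterministic restart strategy suffices.
\end{theorem}

\noindent\emph{Proof.} Assume \eqref{test}. For $n=2^m$, define
$$
a(t)=\frac{\big(\phi(2n)-\phi(t)\big)^+}{\phi(2n)-\phi(n)}.
$$
This function is nonincreasing and vanishes for $t\ge2n$. By \eqref{test}, $\sum_t\lceil a(t)\rceil\le C_1n$, with $C_1$ independent of $n$. In phase $m=0,1,\ldots$, perform fresh runs so that, for each $t$, exactly $\lceil a(t)\rceil$ of them have cutoff at least $t$. The phase costs at most $C_12^m$ steps. The success probabilities of its runs sum to $E\lceil a(\tau)\rceil\ge Ea(\tau)$, and this is at least $1$ when $2^m\ge B_\phi(p)$. So every phase from $m_0=\lceil\log_2B_\phi(p)\rceil$ on fails with probability at most $1/e$. Hence
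$$
E_pT_S\le C_1\sum_{m\ge0}2^me^{-(m-m_0)^+}=O(2^{m_0}),
$$
and $\phi$ is attainable.

Conversely, suppose that $\phi$ is attainable with an integer constant $C$. Fix $n$, and put $n'=3Cn$. For $t\le n$, let $\tau=t$ with probability
$$
q_t=\frac{\phi(n')-\phi(n)}{\phi(n')-\phi(t)},
$$
and let $\tau=n'$ otherwise. Then $B_\phi(p)=n$. No run can receive $n'$ steps by time $2Cn$. So Markov's inequality and a union bound give
$$
\tfrac12\le P(T_S\le2Cn)\le q_t\,EA_{2Cn}(t).
$$
By \eqref{area}, $\sum_{t\le n}1/q_t\le4Cn$. Using the concavity of $\phi$, we obtain
$$
\sum_{t=1}^n\big(\phi(n)-\phi(t)\big)\le4Cn\big(\phi(n')-\phi(n)\big)\le12C^2n\big(\phi(2n)-\phi(n)\big),
$$
which is \eqref{test}.
\hfill$\square$

\medskip

For example, $\phi(t)=-t^{-\alpha}$, $\alpha>0$, is attainable if and only if $\alpha<1$. At $\alpha=1$ the profile $a$ is essentially the critical profile $1/t$ of Proposition \ref{rate}, and the ratio in \eqref{test} grows logarithmically.

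\end{document}
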